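\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{req}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{\bf A short proof of the persistence criterion for a road-field model with a moving niche}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population living in a bounded ecological niche which moves along a line with fast diffusion. Berestycki, Ducasse and Rossi proved that it persists if a generalized principal eigenvalue is negative, and goes extinct otherwise. Their proof rests on the Krein-Rutman theorem and on a Harnack inequality for road-field systems. We give a short proof, under the same hypotheses, which constructs no eigenfunction. If a positive steady state exists, subtracting an explicit barrier from it produces a subsolution which yields at once its uniqueness, its attractivity and the negativity of the eigenvalue. If none exists, solutions vanish, and a Laplace transform in time shows that the eigenvalue is non-negative.
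\end{abstract}

\section{Setting of the problem and main result}

\subsection{Introduction}

When the climate changes, the region in which a species can reproduce is displaced, and the population has to follow it in order to survive. A road or a river may help, by carrying individuals quickly along. It may also do harm, by carrying them away from the favorable region.

H.~Berestycki, R.~Ducasse and L.~Rossi \cite{BDR2} showed that both effects occur. Their analysis is built on one theorem: the fate of the population is decided by the sign of a generalized principal eigenvalue $\lambda_1$. This number has an elementary definition in terms of supersolutions, but the proof of the theorem calls on a spectral theory developed in a separate paper \cite{BDR1}. This suggests the following question.

\begin{question}\label{question}
Can the persistence criterion be derived directly from the definition of~$\lambda_1$?
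\end{question}

We show here that it can, and that the resulting proof is short.

\subsection{The model}

The field is the half-plane $\Omega:=\R\times(0,+\infty)$ and the road is its boundary. They carry the densities $v(t,x,y)$ and $u(t,x)$ respectively. In the frame of the niche, which travels at speed $c\in\R$, the model of \cite{BDR2} is
\begin{equation}\label{mf}
\begin{cases}
\partial_t u-D\partial_{xx}u-c\partial_x u=\nu v|_{y=0}-\mu u, & t>0,\ x\in\R,\\
\partial_t v-d\Delta v-c\partial_x v=f(x,y,v), & t>0,\ (x,y)\in\Omega,\\
-d\partial_y v|_{y=0}=\mu u-\nu v|_{y=0}, & t>0,\ x\in\R,
\end{cases}
\end{equation}
with $D,d,\mu,\nu>0$. We keep the hypotheses of that paper. The function $f$ is globally Lipschitz-continuous on $\ol\Omega\times[0,+\infty)$, vanishes at $v=0$, and is $C^1$ in $v$ near $0$, uniformly in $(x,y)$. Setting $m(x,y):=f_v(x,y,0)$, we require that
\begin{gather}
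\text{there is $S>0$ such that } f(x,y,v)<0 \text{ for } v\geq S,\ (x,y)\in\Omega,\label{sat}\\
v\mapsto f(x,y,v)/v \text{ is strictly decreasing, for every } (x,y)\in\ol\Omega,\label{KPP}\\
\limsup_{|(x,y)|\to+\infty}m(x,y)<0.\label{niche}
\end{gather}
The last condition says that the niche is bounded.

Fix an exponent larger than $2$, and let $X$ be the space of pairs $(\phi,\psi)$, defined on $\R$ and $\ol\Omega$ respectively, which are locally in the second-order Sobolev space with that exponent. Such pairs are of class $C^1$. We call $\lambda\in\R$ \emph{admissible} if some non-negative pair $(\phi,\psi)\in X$, not identically zero, satisfies almost everywhere
\begin{equation}\label{adm}
\begin{cases}
D\phi''+c\phi'+\nu\psi|_{y=0}-\mu\phi+\lambda\phi\leq0 & \text{in }\R,\\
d\Delta\psi+c\partial_x\psi+m\psi+\lambda\psi\leq0 & \text{in }\Omega,\\
d\partial_y\psi|_{y=0}+\mu\phi-\nu\psi|_{y=0}\leq0 & \text{in }\R.
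\end{cases}
\end{equation}
The generalized principal eigenvalue of \cite{BDR1,BDR2} is
$$
\lambda_1:=\sup\{\lambda\in\R\ :\ \lambda\text{ is admissible}\}.
$$

\subsection{Related models and previous results}

Moving niches without a road were studied by Potapov and Lewis \cite{PL}, by Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}, and in higher dimension by Berestycki and Rossi \cite{BRfs}. The road-field system is due to Berestycki, Roquejoffre and Rossi \cite{BRR}; see \cite{Aff,Zhang} for periodic fields. The definition of $\lambda_1$ follows Berestycki, Nirenberg and Varadhan \cite{BNV}. On unbounded domains its sign does not always settle the matter: Rossi and Tough \cite{RT} give scalar equations in high dimension with several positive bounded steady states, even when the eigenvalue is zero.

The only proof of the criterion for \eqref{mf} that we know of is the original one. It starts from the results of \cite{BDR1}. There, the Krein-Rutman theorem provides eigenfunctions on half-disks, and a Harnack inequality for the system is proved in order to pass to the limit. Then \cite{BDR2} shows, by taking limits of translated solutions, that solutions decay at infinity. Finally, two contact-point arguments give uniqueness when $\lambda_1<0$ and non-existence when $\lambda_1\geq0$. None of these steps is used below.

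\subsection{Main result}

Initial data are always non-negative, bounded and continuous, and solutions are non-negative, bounded and classical. We prove the following statement, which is \cite[Theorem 1.4]{BDR2} with no restriction on the support of the initial data.

\begin{theorem}\label{main}
Under the above hypotheses, the following alternative holds.
\begin{enumerate}[(i)]
\item If $\lambda_1<0$, then \eqref{mf} has exactly one positive bounded stationary solution. Every solution with a non-zero initial datum converges to it, locally uniformly, as $t\to+\infty$.
\item If $\lambda_1\geq0$, then \eqref{mf} has no positive bounded stationary solution. Every solution converges to zero, uniformly, as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{req}
The word ``bounded'' is implicit in statement $(ii)$ of \cite{BDR2}, whose proof deals with bounded solutions. It cannot be dropped. For $f(v)=-v-v^2/(1+v)$, the pair $(\nu/\mu,1)$ shows that $\lambda_1\geq0$. Yet the solution of $dq''=-f(q)$, $q(0)=1$, $q'(0)=0$ gives a positive unbounded stationary solution $(\nu/\mu,q(y))$.
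\end{req}

Our proof runs in the direction opposite to that of \cite{BDR2}. We distinguish two cases according to whether a positive bounded stationary solution exists, and in each case we deduce both the dynamics and the sign of $\lambda_1$. The value $\lambda_1=0$ then needs no separate treatment.

The individual devices have precedents. A barrier growing at infinity is used for the comparison principle in \cite{BRR}, and a bounded one with an exponential profile in $y$ appears in the decay lemma of \cite{BDR2}. Comparing a solution with multiples of a steady state is the classical approach to uniqueness under \eqref{KPP}, see \cite{B81}. Lemma \ref{key} is close in spirit to the results of \cite{BR} on scalar operators whose potential is negative at infinity. Integrating a solution in time to obtain a supersolution is the usual Green function construction, see \cite{Pinsky}. Our contribution is to combine them so that the steady state itself replaces the eigenfunctions.

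\medskip
Section \ref{tools} contains the barriers and the comparison principle. The two cases are treated in Sections \ref{sec pers} and \ref{sec ext}, and Theorem \ref{main} is deduced in Section \ref{sec proof}.

\section{Barriers and the comparison principle}\label{tools}

\subsection{Notation and standard facts}\label{facts}

We replace $u$ by $\mu u/\nu$, and $\phi$ by $\mu\phi/\nu$ in \eqref{adm}, which does not affect $\lambda_1$. For a pair $U=(u,v)$, the road, field and exchange operators are
\begin{gather*}
\cR U:=D\partial_{xx}u+c\partial_xu+\mu(v|_{y=0}-u),\qquad
\cF v:=d\Delta v+c\partial_xv,\\
\cE U:=d\partial_yv|_{y=0}+\nu(u-v|_{y=0}).
\end{gather*}
Omitting the variables $(x,y)$ in $f$, system \eqref{mf} becomes
\begin{equation}\label{sys}
\partial_tu=\cR U,\qquad \partial_tv=\cF v+f(v),\qquad \cE U=0,
\end{equation}
and the conditions \eqref{adm} on $\Phi=(\phi,\psi)$ become
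\begin{equation}\label{adm2}
\cR\Phi+\lambda\phi\leq0,\qquad \cF\psi+(m+\lambda)\psi\leq0,\qquad \cE\Phi\leq0.
\end{equation}
A \emph{subsolution} of \eqref{sys} satisfies the first two equations with $\leq$, and $\cE U\geq0$. A \emph{supersolution} satisfies the reverse inequalities. The \emph{linearized system} is \eqref{sys} with $mv$ in place of $f(v)$. Inequalities between pairs are meant componentwise, on $\R$ and $\ol\Omega$, and a number $M$ also stands for the pair $(M,M)$.

We set $g(v):=f(v)/v$ for $v>0$ and $g(v):=m$ for $v\leq0$, and we extend $f$ to all real $v$ by $f(v)=g(v)v$. By hypothesis, $g(v)\to m$ uniformly on $\ol\Omega$ as $v\to0$. Hence $g$ is continuous in all its variables. It is non-increasing in $v$, and strictly decreasing for $v>0$. If $\ell$ is the Lipschitz constant of $f$, then $|g|\leq\ell$ and the extension is $\ell$-Lipschitz in $v$. By \eqref{niche}, we can fix $\kappa>0$ and a compact set $K\subset\ol\Omega$ such that
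\begin{equation}\label{K}
m\leq-\kappa\quad\text{outside }K.
\end{equation}

Besides the scalar strong maximum principle and Hopf lemma \cite{PW}, we take two standard facts for granted, as does \cite{BDR2}.
\begin{itemize}
\item Every initial datum gives rise to a non-negative bounded classical solution. This is \cite[Proposition 3.1]{BRR}, where $f=f(v)$; the dependence on $(x,y)$ does not affect the construction.
\item For $t\geq1$, this solution, its time derivative and its space derivatives up to order two are bounded and uniformly H\"older continuous, up to $y=0$. This follows from the scalar $L^p$ and Schauder estimates \cite{LSU}, applied in turn to the equation for $u$ and to the Robin problem for $v$.
\end{itemize}

\subsection{Two explicit barriers}

\begin{lemma}\label{barrier}
There is a smooth pair $B=(B_1,B_2)\geq1$, whose components tend to $+\infty$ at infinity, such that
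\begin{equation}\label{B}
\cR B\leq-1,\qquad \cE B\leq0,\qquad \cF B_2\leq\kappa B_2-1.
\end{equation}
There is also a bounded smooth pair $H=(H_1,H_2)\geq1$ satisfying the same inequalities.
\end{lemma}

\begin{proof}
Let $\rho(x):=\sqrt{1+x^2}$, so that $|\rho'|,|\rho''|\leq1$. For $\sigma\in\{0,1\}$ and $a,b>0$, $A\geq1$, consider the pair
$$
\big(A+\sigma\rho(x)+a+b,\ \ A+\sigma\rho(x)+\sigma y+be^{-y}\big).
$$
The three left-hand sides in \eqref{B} are at most
$$
D+|c|-\mu a,\qquad d(1-b)+\nu a,\qquad d+|c|+db,
$$
and the last right-hand side is at least $\kappa A-1$. It suffices to take $a$, then $b$, then $A$ large. We obtain $B$ for $\sigma=1$ and $H$ for $\sigma=0$.
\end{proof}

\subsection{Comparison and positivity}

The next two lemmas are variants of \cite[Proposition 3.2]{BRR}. We prove them because we also need supersolutions of the form $e^{-\lambda t}\Phi$, with $\Phi\in X$. All the other sub- and supersolutions are classical for $t>0$ and continuous up to $t=0$.

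\begin{lemma}\label{cp}
Consider \eqref{sys} with any reaction term which is $L$-Lipschitz in $v\in\R$. Let $\ul U$ be a subsolution bounded from above and $\ol U$ a supersolution bounded from below, on bounded time intervals. If $\ul U\leq\ol U$ at $t=0$, then $\ul U\leq\ol U$ for all $t\geq0$.
\end{lemma}

\begin{proof}
For $\e>0$, let $W=(w_1,w_2):=\ul U-\ol U-\e e^{(L+\kappa)t}B$. By \eqref{B},
$$
\partial_tw_1\leq\cR W,\qquad \cE W\geq0,\qquad
\partial_tw_2\leq\cF w_2+Lw_2\ \text{ where }w_2>0.
$$
On bounded time intervals, the positive parts $w_1^+,w_2^+$ are supported in a fixed compact set. We multiply the first inequality by $\frac\nu\mu w_1^+$ and the last one by $w_2^+$, and integrate by parts. The drift terms integrate to zero and the gradient terms are non-positive. Thus $I(t):=\frac\nu\mu\int_\R(w_1^+)^2+\int_\Omega(w_2^+)^2$ satisfies
$$
\tfrac12I'\leq L\int_\Omega(w_2^+)^2-\nu\int_{\{y=0\}}(w_1-w_2)(w_1^+-w_2^+)\leq LI.
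$$
Since $I(0)=0$, we get $I\equiv0$. Now let $\e\to0$.
\end{proof}

\begin{lemma}\label{pos}
A solution of \eqref{sys} with a non-zero initial datum is positive for $t>0$.
\end{lemma}

\begin{proof}
We have $\partial_tv-\cF v+\ell v\geq0$. If $v$ vanished at a point of $\Omega$ at a time $t_0>0$, the strong maximum principle would give $v\equiv0$ for $t\leq t_0$. Then $u\equiv0$ for $t\leq t_0$ because $\cE U=0$, and the datum would be zero. Next, at a zero of $v$ on $\{y=0\}$, the Hopf lemma would give $\cE U>0$. Finally, at a zero of $u$ we would have $0=\partial_tu=\cR U\geq\mu v|_{y=0}>0$.
\end{proof}

For $M\geq S$, let $U^M$ be the solution with constant initial datum $M$. This constant is a supersolution by \eqref{sat}, so Lemma \ref{cp} shows that $U^M$ is non-increasing in time. By the parabolic estimates, it converges locally uniformly to a bounded stationary solution $P^M$. By Lemma \ref{pos}, $P^M$ is either positive or identically zero. Moreover, every solution lies below $U^M$ for $M$ large enough.

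\section{The long-time behavior and the sign of $\lambda_1$}

\subsection{The case where a positive steady state exists}\label{sec pers}

\begin{prop}\label{pers}
Assume that \eqref{sys} has a positive bounded stationary solution $P=(p,q)$. Then it is the only one, every solution with a non-zero initial datum converges to $P$ locally uniformly, and $\lambda_1<0$.
\end{prop}

All three conclusions come from the following lemma.

\begin{lemma}\label{key}
Let $\theta\in(0,1)$. For every sufficiently small $\eta>0$, there is $\delta>0$ for which the pair
$$
Z=(z_1,z_2):=P-\eta B
$$
has the following property. If $s(t)>0$ is smooth and $0\leq s'\leq\delta s$, then $s(t)Z$ is a subsolution of the linearized system. If in addition $s\leq\theta$, it is a subsolution of \eqref{sys}.
\end{lemma}

\begin{proof}
By \eqref{B}, we have $\cR Z\geq\eta$ and $\cE Z\geq0$. Let $h$ be any function with $g(\theta q)\leq h\leq m$. Using $\cF q=-g(q)q$ and \eqref{B}, we find
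\begin{align*}
\cF z_2+hz_2&=\big(h-g(q)\big)q-\eta(\cF B_2+hB_2)\\
&\geq\eta+\Big[\big(g(\theta q)-g(q)\big)q-\eta(m+\kappa)B_2\Big].
\end{align*}
The first term in the bracket is continuous and positive on $\ol\Omega$, by \eqref{KPP}. The bracket is therefore positive outside $K$, by \eqref{K}, and also on the compact set $K$ if $\eta$ is small. Hence $\cF z_2+hz_2\geq\eta$.

Since $P$ is bounded, we can choose $\delta>0$ with $\delta P\leq\eta$. Then $s'Z\leq s'P\leq s\eta$, so that
$$
\partial_t(sz_1)\leq\cR(sZ),\qquad \partial_t(sz_2)\leq\cF(sz_2)+h\,sz_2,\qquad \cE(sZ)\geq0.
$$
The choice $h=m$ gives the first assertion. If $s\leq\theta$, then $sz_2\leq\theta q$, and the choice $h=g(sz_2)$ at each time gives the second.
\end{proof}

Note that $Z$ is bounded from above and negative outside a compact set. Consequently, any positive continuous pair lies above a small positive multiple of $Z$.

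\begin{proof}[Proof of Proposition \ref{pers}]
\emph{Step 1. Uniqueness and convergence.}\\
Let $U$ be a solution with a non-zero datum, and take $\theta,\eta,\delta,Z$ as in Lemma \ref{key}. For $C>0$, the function $s(t):=\theta/(1+Ce^{-\delta t})$ satisfies $0\leq s'\leq\delta s$ and $s\leq\theta$. Since $U(1)>0$, we have $s(0)Z\leq U(1)$ for $C$ large. Lemma \ref{cp} yields
$$
U(1+t)\geq s(t)(P-\eta B)\quad\text{for all }t\geq0.
$$
Letting $t\to+\infty$, then $\eta\to0$, then $\theta\to1$, we obtain
\begin{equation}\label{liminf}
\liminf_{t\to+\infty}U(t)\geq P\quad\text{locally uniformly}.
\end{equation}
In particular, every positive bounded stationary solution lies above $P$. Exchanging the roles of the two solutions gives uniqueness. Finally, take $M\geq S$ with $U\leq U^M$. By \eqref{liminf}, the limit $P^M$ is positive, so it equals $P$. Together with \eqref{liminf}, this shows that $U(t)\to P$ locally uniformly.

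\medskip
\emph{Step 2. The sign of $\lambda_1$.}\\
Apply Lemma \ref{key} with $\theta=1/2$ and with $\eta$ so small that $z_2$ is positive somewhere. Let $\lambda$ be admissible and let $\Phi$ be an associated pair. By \eqref{adm2}, $e^{-\lambda t}\Phi$ is a supersolution of the linearized system, and hence of \eqref{sys}, since $f(v)\leq mv$. It therefore lies above the solution with datum $\min\{\Phi,1\}$, and Lemma \ref{pos} shows that $\Phi>0$.

Choose $\e>0$ such that $\e Z\leq\Phi$. Lemmas \ref{key} and \ref{cp}, for the linearized system, give
$$
\e e^{\delta t}Z\leq e^{-\lambda t}\Phi\quad\text{for all }t\geq0.
$$
At a point where $z_2>0$, this forces $\lambda\leq-\delta$. As $\delta$ does not depend on $\lambda$, we conclude that $\lambda_1\leq-\delta<0$.
\end{proof}

\subsection{The case where no positive steady state exists}\label{sec ext}

\begin{prop}\label{ext}
Assume that \eqref{sys} has no positive bounded stationary solution. Then every solution converges uniformly to zero, and $\lambda_1\geq0$.
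\end{prop}

\begin{proof}
It suffices to consider the solution $U=(u,v):=U^M$, with $M\geq S$. By assumption $P^M\equiv0$, so $U(t)\to0$ locally uniformly.

\medskip
\emph{Step 1. The convergence is uniform.}\\
Let $\e>0$. There is $T$ such that $(m+\kappa)v\leq\e$ on $K$ for $t\geq T$. The same holds outside $K$, by \eqref{K}. Thus $f(v)\leq mv\leq\e-\kappa v$, and $U(T+t)$ is a subsolution of the system with reaction term $\e-\kappa v$.

Take a constant $N\geq H$ and set $\gamma(t):=\e+Me^{-t/N}$. Then $\gamma'H\geq\e-\gamma$. Together with \eqref{B} for $H$, this shows that $\gamma H$ is a supersolution of that same system. Since $\gamma(0)H\geq M\geq U(T)$, Lemma \ref{cp} gives
$$
U(T+t)\leq N\big(\e+Me^{-t/N}\big)\quad\text{for all }t\geq0.
$$
As $\e$ is arbitrary, $U(t)\to0$ uniformly.

\medskip
\emph{Step 2. The sign of $\lambda_1$.}\\
Let $\e>0$. By Step 1, there is $T\geq1$ such that $f(v)\geq(m-\e)v$ on $\ol\Omega$ for $t\geq T$. Define
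$$
\Phi=(\phi,\psi):=\int_0^{+\infty}e^{-\e t}\,U(T+t)\,dt.
$$
This pair is positive. By the parabolic estimates it is of class $C^2$, and we may differentiate under the integral. Moreover,
$$
\int_0^{+\infty}e^{-\e t}\,\partial_tU(T+t)\,dt=\e\Phi-U(T)\leq\e\Phi.
$$
Integrating \eqref{sys} against $e^{-\e t}$, we therefore get
$$
\cR\Phi\leq\e\phi,\qquad \cF\psi+(m-\e)\psi\leq\e\psi,\qquad \cE\Phi=0.
$$
So \eqref{adm2} holds with $\lambda=-2\e$. Letting $\e\to0$ gives $\lambda_1\geq0$.
\end{proof}

\subsection{The dichotomy}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda_1<0$, Proposition \ref{ext} shows that a positive bounded stationary solution exists, and statement $(i)$ follows from Proposition \ref{pers}. If $\lambda_1\geq0$, Proposition \ref{pers} shows that none exists, and statement $(ii)$ follows from Proposition~\ref{ext}.
\end{proof}

\section{Conclusion}

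The answer to Question \ref{question} is affirmative. The pair $P-\eta B$ does the work of the eigenfunctions on truncated domains, and the Laplace transform of a vanishing solution supplies the test functions in the definition of $\lambda_1$. The boundedness of the niche enters twice: in Lemma \ref{key}, where it lets the strict monotonicity \eqref{KPP} absorb the error created by the barrier, and in the passage from local to uniform extinction.

The further results of \cite{BDR2}, on the harmful and helpful effects of the road, combine Theorem \ref{main} with a study of how $\lambda_1$ depends on the parameters. We have not revisited that study.

\begin{thebibliography}{99}

\bibitem{Aff}
E.~Affili.
\newblock A Fisher-KPP model with a fast diffusion line in periodic media.
\newblock arXiv:2009.14760, 2020.

\bibitem{B81}
H.~Berestycki.
\newblock Le nombre de solutions de certains probl\`emes semi-lin\'eaires elliptiques.
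\newblock {\em J. Funct. Anal.}, 40:1--29, 1981.

\bibitem{BDNZ}
H.~Berestycki, O.~Diekmann, C.~J. Nagelkerke and P.~A. Zegeling.
\newblock Can a species keep pace with a shifting climate?
\newblock {\em Bull. Math. Biol.}, 71(2):399--429, 2009.

\bibitem{BDR1}
H.~Berestycki, R.~Ducasse and L.~Rossi.
\newblock Generalized principal eigenvalues for heterogeneous road-field systems.
\newblock {\em Commun. Contemp. Math.}, 22, 2020. arXiv:1810.13180.

\bibitem{BDR2}
H.~Berestycki, R.~Ducasse and L.~Rossi.
\newblock Influence of a road on a population in an ecological niche facing climate change.
\newblock {\em J. Math. Biol.}, 81(4-5):1059--1097, 2020. Numbering refers to the preprint arXiv:1903.02221.

\bibitem{BNV}
H.~Berestycki, L.~Nirenberg and S.~R.~S. Varadhan.
\newblock The principal eigenvalue and maximum principle for second-order elliptic operators in general domains.
\newblock {\em Comm. Pure Appl. Math.}, 47(1):47--92, 1994.

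\bibitem{BRR}
H.~Berestycki, J.-M. Roquejoffre and L.~Rossi.
\newblock The influence of a line with fast diffusion on Fisher-KPP propagation.
\newblock {\em J. Math. Biol.}, 66(4-5):743--766, 2013.

\bibitem{BRfs}
H.~Berestycki and L.~Rossi.
\newblock Reaction-diffusion equations for population dynamics with forced speed. I. The case of the whole space.
\newblock {\em Discrete Contin. Dyn. Syst.}, 21(1):41--67, 2008.

\bibitem{BR}
H.~Berestycki and L.~Rossi.
\newblock Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains.
\newblock {\em Comm. Pure Appl. Math.}, 68(6):1014--1065, 2015.

\bibitem{LSU}
O.~A. Ladyzenskaja, V.~A. Solonnikov and N.~N. Ural'ceva.
\newblock {\em Linear and quasilinear equations of parabolic type}.
\newblock Translations of Mathematical Monographs, Vol.~23, American Mathematical Society, 1968.

\bibitem{Pinsky}
R.~G. Pinsky.
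\newblock {\em Positive harmonic functions and diffusion}.
\newblock Cambridge University Press, 1995.

\bibitem{PL}
A.~B. Potapov and M.~A. Lewis.
\newblock Climate and competition: the effect of moving range boundaries on habitat invasibility.
\newblock {\em Bull. Math. Biol.}, 66:975--1008, 2004.

\bibitem{PW}
M.~H. Protter and H.~F. Weinberger.
\newblock {\em Maximum principles in differential equations}.
\newblock Prentice-Hall, 1967.

\bibitem{RT}
L.~Rossi and O.~Tough.
\newblock Sharp dimension threshold for unique FKPP steady states and BBM recurrence.
\newblock arXiv:2610.17121, 2026.

\bibitem{Zhang}
M.~Zhang.
\newblock Spreading speeds and pulsating fronts for a field-road model in a spatially periodic habitat.
\newblock arXiv:2205.05332, 2022.

\end{thebibliography}
\end{document}
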